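# A Scalar Potential Determines the Limits of Asynchronous Many-User Fading Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many-user access describes an uplink in which the number of devices grows with the blocklength. Two of its basic quantities are known only through bounds: the smallest per-user error probability at a fixed payload, and the capacity region when several cells interfere. We determine both exactly for weak, frame-asynchronous users on a fast Rayleigh fading channel that is known at the receivers. At every fixed payload, user density and energy, the optimal error probability over all codes is given by a single-user variational formula. For growing payloads we find the capacity region of every interference network, with any number of cells and arbitrary gains. It is achieved by constant-envelope superposition codes. Both results follow from one theorem: the scalar replica-symmetric potential gives the mutual information of arbitrary codebooks, uniformly in their length and size.

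## I. Introduction

Networks of sensors and other small devices differ from the classical multiple-access channel (MAC) in several ways. There are very many transmitters, each is weak, their messages are short, and they need not share a frame clock. The first features motivated the many-user models of [1], [2], in which the number of users grows with the blocklength. Following [2], performance is measured by the per-user probability of error.

Fengler, Jung and Caire [3] studied sparse regression codes (SPARCs) for the unsourced version of this problem. They showed that the symmetric MAC capacity is attained, by minimizing a replica-symmetric (RS) potential and then letting the section size grow. In Remark 2 of [3] they suggest that a single scalar potential should describe all the usual scalings of users and payloads. The RS potential goes back to [4], [5], and was made rigorous for a fixed prior in [6], [7]. These results evaluate a given random ensemble. They do not exclude that some other code does better.

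This leaves two problems. The first is the tradeoff between energy, user density and error probability at a *fixed* payload, posed in [2]. Achievability and converse bounds have been developed for the Gaussian channel [8], [9] and for quasi-static fading [10], but they do not coincide.

The second is interference between cells. For two static Gaussian links, the Han–Kobayashi scheme [11] is within one bit of capacity [12], and a counterexample to its exact optimality with Gaussian inputs has recently been reported [13]. Under fast fading there are constant-gap results for small networks [14]. For cellular models, the rates of specific strategies are known [15]. For general networks, the best rates within a given random code ensemble are known [16].

Our main contribution is an exact solution of both problems, over all codes, for weak asynchronous users under fast Rayleigh fading. Theorem 1 gives the fixed-payload tradeoff. Theorem 2 gives the capacity region for any number of cells. Both rest on Theorem 3, which shows that one scalar potential is valid for every codebook and every scaling. The fading and the asynchrony are essential to the converses. We do not solve the synchronous non-fading problems of [2] and [11].

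The proof of Theorem 3 is an adaptive interpolation in the spirit of [17]. It uses pinning [18] and a conditional central limit argument as in [6], [19]. The usual proofs derive concentration of the estimation error from concentration of the free energy [17], [20]. That route does not give the uniformity needed here, since one user may carry arbitrarily many bits. We show instead that an estimator which succeeds with small probability can be amplified by a slightly better informed receiver. This step uses reverse hypercontractivity [21], [22], which was applied to coding converses in [23]. The converse of Theorem 2 is related to the optimality of superposition codes under mean-square error constraints [24]. That asynchrony removes time sharing is classical for the MAC [25].

## II. System model

All logarithms are natural. We write
$$\psi(\eta)=\eta-1-\ln\eta ,$$
and we will repeatedly use that, for $V\ge0$,
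$$\min_{0<\eta\le1}\{\eta V+\psi(\eta)\}=\ln(1+V),\quad\text{attained at }\eta=\frac1{1+V}. \tag{1}$$

There are $L$ receivers and a finite set $\mathcal A$ of user classes. Class $a$ contains $K$ users, is served by receiver $\ell(a)$, and has power gain $g_{la}\ge0$ to receiver $l$. The messages are independent. User $k$ of class $a$ maps a uniform message $W_k\in[1:M_a]$ to a codeword $c_k(W_k)\in\mathbb C^n$ from its own codebook. Every codeword satisfies
$$\|c_k(w)\|^2\le E_a,\qquad |c_{k,j}(w)|^2\le\delta\quad\text{for all }j .$$
Receiver $l$ observes
$$y_{l,j}=\sum_{a}\sqrt{g_{la}}\sum_{k\in a}h_{l,k,j}\,c_{k,\,j-\tau_{l,k}}(W_k)+z_{l,j},\qquad j\in\mathbb Z_n .$$

At each receiver the variables $h_{l,k,j}$ and $z_{l,j}$ are iid $\mathcal{CN}(0,1)$, and the delays $\tau_{l,k}$ are iid uniform on $\mathbb Z_n$. Shifts are cyclic, to avoid edge effects. Each receiver knows its own fading coefficients and delays, and the transmitters know neither. The joint law across receivers plays no role.

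Receiver $\ell(a)$ estimates the messages of class $a$. The per-user probability of error is
$$P_e=\max_a\frac1K\sum_{k\in a}\mathbb P(\hat W_k\ne W_k).$$

We let $n,K\to\infty$ with $\delta\to0$ and $K\delta\to\infty$. Thus each user is weak in each channel use, while every bounded peak-to-average ratio is allowed. We consider two regimes.

- **Fixed payload.** There is one receiver and one class, with gain 1. The parameters $M$ and $E$ are fixed, and $K/n\to\mu\in(0,\infty)$.
- **Growing payload.** The network is arbitrary, $n/K\to\infty$ at any speed, and $E_a=nP_a/K$ with fixed $P_a>0$. A vector $(R_a)$ is *achievable* if there are codes with $K\ln M_a/n\to R_a$ and $P_e\to0$.

## III. Coding Construction

For a fixed payload, let $\mathcal K$ be the compact set of constellations $c=(c(1),\dots,c(M))$ in $\mathbb C^M$ with $\|c(w)\|^2\le E$. Given a probability measure $\nu$ on $\mathcal K$, we assign constellations to the users so that their empirical law tends to $\nu$. Each constellation is mapped into $\mathbb C^n$ by $M$ columns of the unitary Fourier matrix. The peak power is then at most $ME/n$.

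To $\nu$ we associate the single-user channel
$$o=\sqrt\eta\,c(W)+z,\qquad z\sim\mathcal{CN}(0,I), \tag{2}$$
where $c\sim\nu$ is known to the receiver and $W$ is uniform. Let $I_\nu(\eta)=I(W;o\mid c)$, and let $\epsilon_\nu(\eta)$ be the smallest error probability in (2).

For a growing payload we use $L$ nested layers. For each class choose
$$0=r_{a,0}\le\dots\le r_{a,L}=R_a,\qquad P_a=v_{a,0}\ge\dots\ge v_{a,L}=0. \tag{3}$$
Layer $m$ has rate $R_{a,m}=r_{a,m}-r_{a,m-1}$ and power $p_{a,m}=v_{a,m-1}-v_{a,m}$.

A user splits its message into $L$ parts, and its frame into $L$ consecutive segments of relative lengths $p_{a,m}/P_a$, up to rounding. In segment $m$ it sends symbols $\pm\sqrt{P_a/K}$. The signs are drawn independently for every user, every position, and every value of the first $m$ message parts. The random delays superimpose the layers of different users.

Receiver $l$ decodes the first $d_{la}\in[0:L]$ layers of class $a$, where $d_{\ell(a)a}=L$. It treats the remaining layers as noise.

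Let $\mathcal R$ be the set of vectors $(R_a)$ for which there are numbers (3) and depths $(d_{la})$ such that
$$\sum_a\big(r_{a,d_{la}}-r_{a,e_a}\big)\le\ln\frac{1+\sum_a g_{la}v_{a,e_a}}{1+\sum_a g_{la}v_{a,d_{la}}} \tag{4}$$
for every receiver $l$ and all integers $0\le e_a\le d_{la}$. This is a compact set described by finitely many parameters.

## IV. Main Result

Our first result determines the optimal error probability at every fixed payload.

**Theorem 1.** *Let $\eta_\nu$ be the largest minimizer of $\mu I_\nu(\eta)+\psi(\eta)$ on $(0,1]$. In the fixed-payload regime, the smallest $P_e$ over all codes converges to*
$$\inf_\nu\ \epsilon_\nu(\eta_\nu).$$

The second result holds for every network.

**Theorem 2.** *In the growing-payload regime, the set of achievable rate vectors is exactly $\mathcal R$.*

Both follow from a formula for the mutual information. We state it for vector symbols and with side information. Let $(u_k,c_k)$, $k\in[1:N]$, be independent pairs that take finitely many values. Here $c_k=(c_{k,j})_{j\in\mathbb Z_n}$ with $c_{k,j}\in\mathbb C^d$, and the receiver knows $u_k$. Let
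$$y_j=\sum_k h_{k,j}^*\,c_{k,j-\tau_k}+z_j, \tag{5}$$
with iid $h_{k,j}\sim\mathcal{CN}(0,I_d)$, and with delays and noise as before. Define
$$i^{\rm RS}(\eta)=\frac1n\sum_k I\big(c_k;\sqrt\eta\,c_k+z_k\mid u_k\big)+\psi(\eta),$$
where the $z_k$ are standard complex Gaussian vectors.

**Theorem 3.** *For all $P,\varepsilon>0$ there is $\delta>0$ with the following property. If $\|c_{k,j}\|^2\le\delta$ for all $k,j$ and $\sum_k\mathbb E\|c_k\|^2\le nP$, then*
$$\Big|\frac1nI(c;y\mid h,\tau,u)-\min_{0<\eta\le1}i^{\rm RS}(\eta)\Big|\le\varepsilon .$$
*The number $\delta$ does not depend on $n$, $N$, $d$ or the laws of the pairs $(u_k,c_k)$.*

**Remark 1.** The converse in Theorem 1 includes unequal energies, silent users and spatially coupled codebooks. For $M=2$, only the distance $2\sqrt e$ between the two codewords matters. Then $\nu$ is a law on $e\in[0,E]$, $I_\nu$ is the average mutual information of BPSK, and $\epsilon_\nu(\eta)=\int Q(\sqrt{2\eta e})\,d\nu(e)$. So the formula of [4], [5], optimized over the energy profile, is the limit for all one-bit codes.

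**Remark 2.** If $c_{k,j}$ does not depend on $j$, the delays have no effect and (5) is a linear model with a Gaussian matrix. Scaled unit vectors $c_{k,j}$ give a SPARC with arbitrary section size $d$. Scalar on–off variables give the complex analogue of the potential in [3]. Theorem 3 covers both without any order of limits.

***Proof of Theorem 1.*** Take any sequence of codes. A unitary map places each codebook in $\mathcal K$ without changing its single-user channel. Along a subsequence, the empirical law of these constellations converges to some $\nu$.

We *pin* each user independently with probability $\theta\in(0,1)$, which means that its message is revealed to the receiver. Put
$$\Phi_\theta=(1-\theta)\mu I_\nu+\psi .$$
If $\eta$ minimizes $\Phi_\theta$ and $\eta'$ minimizes $\Phi_{\theta'}$ with $\theta'>\theta$, then adding the two optimality inequalities gives $I_\nu(\eta')\ge I_\nu(\eta)$. Since $I_\nu$ is nondecreasing and $\psi$ is strictly decreasing, it follows that $\eta'\ge\eta$. Hence the minimizer $\eta_\theta$ is unique for all but countably many $\theta$, and $\eta_\theta\downarrow\eta_\nu$ as $\theta\downarrow0$. Fix a $\theta$ with a unique minimizer.

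Let $\mathcal Y_k$ consist of $y,h,\tau$ and the pinned messages of the users other than $k$. Let $\pi_n$ be the posterior of $W_k$ given $\mathcal Y_k$, for a uniformly chosen $k$. We claim that $\pi_n$ converges in law to the posterior $\pi$ of $W$ in (2) at $\eta=\eta_\theta$.

Fix $q\in[0,1]^M$. Given the messages, let $B_k$ be independent bits with $\mathbb P(B_k=1\mid W_k)=q(W_k)$. Reveal each $B_k$ independently with probability $\alpha$. Let $KF_n(\theta,\alpha)$ be the entropy of all messages given $y,h,\tau$ and everything revealed. By Theorem 3, $F_n$ converges to
$$F(\theta,\alpha)=(1-\theta)\big[\ln M-\alpha I(W;B)\big]-\min_\eta\Big\{(1-\theta)\big[(1-\alpha)I_\nu(\eta)+\alpha I(W;o\mid B,c)\big]+\frac{\psi(\eta)}\mu\Big\}.$$

The function
$$H_n(\theta):=-\partial_\theta F_n(\theta,0)=\frac1K\sum_kH(W_k\mid\mathcal Y_k)$$
is nonincreasing, so $F_n(\cdot,0)$ is convex. Derivatives of convex functions converge wherever the limit is differentiable. Thus $H_n(\theta')\to\ln M-I_\nu(\eta_{\theta'})$ at every $\theta'$ with a unique minimizer. Such $\eta_{\theta'}$ tend to $\eta_\theta$ as $\theta'\downarrow\theta$. Therefore
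$$\lim_{\alpha\downarrow0}\limsup_n\,[H_n(\theta)-H_n(\theta+\alpha)]=0. \tag{6}$$

Next, let $\mathcal B_k$ denote the revealed bits of the users other than $k$. Then
$$-\partial_\alpha F_n=\frac{1-\theta}K\sum_k I(W_k;B_k\mid\mathcal Y_k,\mathcal B_k).$$
Removing $\mathcal B_k$ from the conditioning changes the $k$th term by $I(B_k;\mathcal B_k\mid\mathcal Y_k)\le I(W_k;\mathcal B_k\mid\mathcal Y_k)$. The average of this bound is at most $H_n(\theta)-H_n(\theta+\alpha)$, because a message is at least as informative as its bit.

Integrate over $[0,\alpha]$, divide by $\alpha$, and let $n\to\infty$ and then $\alpha\downarrow0$. By (6) and the uniqueness of $\eta_\theta$,
$$\frac1K\sum_kI(W_k;B_k\mid\mathcal Y_k)\ \longrightarrow\ -\frac{\partial_\alpha F(\theta,0^+)}{1-\theta}=I(W;B\mid o,c)\big|_{\eta=\eta_\theta}.$$
In terms of the binary entropy $\mathcal H_2$, this says that $\mathbb E\mathcal H_2(\pi_n\cdot q)\to\mathbb E\mathcal H_2(\pi\cdot q)$ for every $q$.

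All even Taylor coefficients of $\mathcal H_2$ at $1/2$ are nonzero. Expanding around $q=\frac12\mathbf 1$ therefore shows that every limit law of $\pi_n$ has the same moments of even degree as $\pi$. The odd moments agree as well, since the coordinates sum to one. This proves the claim.

In particular, the average error probability of the optimal estimates of $W_k$ from $\mathcal Y_k$ tends to $\epsilon_\nu(\eta_\theta)$. Side information cannot hurt, so $\liminf P_e\ge\epsilon_\nu(\eta_\theta)$ along the subsequence. Letting $\theta\downarrow0$ proves the converse.

For achievability, use the construction of Section III for a given $\nu$, and let the pinned users be silent. For the other users this is equivalent to pinning. Some choice of the silent set therefore gives $P_e\le\theta+\epsilon_\nu(\eta_\theta)+o(1)$. Let $\theta\downarrow0$. ∎

***Proof of Theorem 2, converse.*** For a given code, put
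$$J_a(t)=\frac1n\sum_{k\in a}I\big(W_k;\sqrt t\,c_k(W_k)+z_k\big),\qquad R_a^{(n)}=\frac Kn\ln M_a .$$
By the I-MMSE relation [26], $J_a$ is concave with $0\le J_a'\le P_a$. Also $J_a(0)=0$ and $J_a\le R_a^{(n)}$.

For receiver $l$, let $\eta_l$ minimize the potential of the interference alone,
$$\Psi_l(\eta)=\sum_{a:\ell(a)\ne l}J_a(g_{la}\eta)+\psi(\eta).$$
For each class $a$, sort the $L-1$ numbers $g_{la}\eta_l$ with $l\ne\ell(a)$ in increasing order, breaking ties arbitrarily. Let $d_{la}$ be the rank of $l$, and set $d_{\ell(a)a}=L$.

For $1\le m<L$, let $r_{a,m}+v_{a,m}t$ be the tangent to $J_a$ at the $m$th sorted point. Set $(r_{a,0},v_{a,0})=(0,P_a)$ and $(r_{a,L},v_{a,L})=(R_a^{(n)},0)$. By concavity these numbers are ordered as in (3), and
$$J_a(t)\le r_{a,m}+v_{a,m}t\qquad\text{for all }t\ge0,\ 0\le m\le L. \tag{7}$$

Let $I_l$ be the mutual information between all messages and the output of receiver $l$, given its fading and delays. Theorem 3, (7) and (1) give, for every choice of $(e_a)$,
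$$\frac{I_l}n\le\sum_a r_{a,e_a}+\ln\Big(1+\sum_ag_{la}v_{a,e_a}\Big)+o(1). \tag{8}$$

For a lower bound, split $I_l$ by the chain rule, with the desired messages first. By Fano's inequality and $P_e\to0$, they contribute at least $n\sum_{a:\ell(a)=l}R_a^{(n)}-o(n)$. Given the desired messages, only the interference remains. By Theorem 3 it contributes $n\Psi_l(\eta_l)+o(n)$.

For an interfering class, (7) with $m=d_{la}$ is an equality at $t=g_{la}\eta_l$. Using (1) again,
$$\frac{I_l}n\ge\sum_a r_{a,d_{la}}+\ln\Big(1+\sum_ag_{la}v_{a,d_{la}}\Big)-o(1). \tag{9}$$
Together, (8) and (9) give (4) up to $o(1)$. All parameters are bounded, so a convergent subsequence shows that $(R_a)\in\mathcal R$. ∎

***Proof of Theorem 2, achievability.*** Fix parameters satisfying (4), and fix $\kappa,\beta\in(0,1)$. Give layer $(a,m)$ exactly $\lfloor\exp((1-\kappa)R_{a,m}n/K)\rfloor$ messages. Consider one receiver $l$.

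By the Dvoretzky–Kiefer–Wolfowitz inequality, the following holds with probability tending to one, uniformly in $j$: the number of class-$a$ users that are in layer $m$ at time $j$ is $K(p_{a,m}/P_a+o(1))$. Condition on such delays.

The symbols have constant modulus. Hence the undecoded layers and the noise add up to independent Gaussian variables $\zeta_j$ with variance
$$\sigma_j^2=N_l+o(1),\qquad N_l=1+\sum_ag_{la}v_{a,d_{la}}.$$

A candidate $w$ specifies the decoded message parts of all users. It *affects* the pair $(k,m)$, $m\le d_{la}$, if one of the first $m$ parts of user $k$ is wrong. There are at most $(L+1)^{|\mathcal A|K}=e^{o(n)}$ possible affected sets $T$.

For such a $T$ and a decoded layer $i=(a,m)$, let $\alpha_i$ be the fraction of users $k\in a$ with $(k,m)\in T$. Put $\Lambda_T=n\sum_i\alpha_iR_i$, and let $S_j$ be the received power at time $j$ of the pairs in $T$. We first show that, uniformly in $T$,
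$$\sum_j\ln(1+S_j/\sigma_j^2)\ge\Lambda_T-o(n). \tag{10}$$

Write $s_i=g_{la}p_{a,m}/N_l$. Then $S_j/\sigma_j^2=\sum_i\alpha_{ij}s_i+o(1)$, with numbers $\alpha_{ij}\in[0,1]$ whose time average is $\alpha_i+o(1)$. Order the layers by decreasing $\alpha_i$, and set
$$\Delta_i=\ln\Big(1+\frac{s_i}{1+\sum_{i'<i}s_{i'}}\Big).$$
Telescoping and concavity give $\ln(1+\sum_i\alpha_{ij}s_i)\ge\sum_i\alpha_{ij}\Delta_i$.

Within a class, $\alpha_{(a,m)}$ is nondecreasing in $m$. So every level set $\{i:\alpha_i\ge t\}$ has the form $\{(a,m):e_a<m\le d_{la}\}$. On such a set, (4) says that the sum of the $\Delta_i$ is at least the sum of the $R_i$. Integrating over $t\in(0,1]$ gives $\sum_i\alpha_i\Delta_i\ge\sum_i\alpha_iR_i$, and (10) follows.

Let $U_j(w)$ be the received signal of all decoded layers under the candidate $w$, and let $U_{T,j}(w)$ be the part due to $T$. With $\phi_s$ the $\mathcal{CN}(0,s)$ density, define
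$$\imath_T(w)=\sum_j\ln\frac{\phi_{\sigma_j^2}\big(y_j-U_j(w)\big)}{\phi_{\sigma_j^2+S_j}\big(y_j-U_j(w)+U_{T,j}(w)\big)} .$$
The decoder outputs any $w$ such that $\imath_T(w)\ge(1-\kappa/2)\Lambda_T$ for all $T$ with $\Lambda_T\ge\beta n$.

For the true messages, $\imath_T$ equals the left side of (10) plus the difference of two sums. Each sum consists of $n$ independent exponential variables with mean one. So each test fails with probability $e^{-\Omega(n)}$, and the true messages pass all tests with probability tending to one.

Now let $w$ affect exactly the set $T$. On $T$, its signs are independent of the true signs. Given all signs, a Gaussian integral shows that the $j$th factor of $e^{\imath_T(w)}$ has mean $(1-\rho_j)^{-2}$. Here $\rho_j$ is the covariance of the true and the candidate signal on $T$, divided by $\sigma_j^2+S_j$.

Over the signs, the $\rho_j$ are independent, bounded away from 1, have mean zero, and have variance $O(1/K)$. Hence $\mathbb Ee^{\imath_T(w)}\le e^{O(n/K)}$. At most $e^{(1-\kappa)\Lambda_T}$ candidates affect exactly $T$. By Markov's inequality, the probability that some candidate with $\Lambda_T\ge\beta n$ is accepted is at most $e^{-\kappa\beta n/2+o(n)}$.

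A candidate with $\Lambda_T<\beta n$ is wrong for at most a fraction $\beta/R_{\min}$ of each class, where $R_{\min}$ is the smallest positive layer rate. Summing over the receivers, some deterministic choice of codebooks has $P_e\le L\beta/R_{\min}+o(1)$. Finally let $\beta,\kappa\to0$ slowly. ∎

It remains to prove Theorem 3. Put $x_{k,j}=c_{k,j-\tau_k}$ and include $\tau_k$ in $u_k$. For a *vector* $\boldsymbol\eta\in(0,1]^n$, let $o_{k,j}=\sqrt{\eta_j}\,x_{k,j}+z_{k,j}$ with independent standard Gaussian noises, and define
$$J(\boldsymbol\eta)=\sum_kI(x_k;o_k\mid u_k),\qquad\Psi(\boldsymbol\eta)=J(\boldsymbol\eta)+\sum_j\psi(\eta_j).$$
We first treat inputs of constant modulus.

**Proposition 4.** *For $A\ge1$ and $\varepsilon>0$ there is $G_0$ with the following property. Let $(u_k,x_k)$, $k\in[1:G]$, be any $G\ge G_0$ independent, finitely valued pairs with $\|x_{k,j}\|^2=A/G$ for all $k,j$. Let $y_j=\sum_kh_{k,j}^*x_{k,j}+z_j$. Then*
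$$|I(x;y\mid h,u)-\min\Psi|\le\varepsilon n .$$

***Proof of Theorem 3.*** We use a continuity bound of the kind given in [27]. Write $\|U\|_2^2=\mathbb E\|U\|^2$. If $U,\tilde U$ take finitely many values given $S$, and $Z$ is an independent standard Gaussian vector, then
$$|I(U;U+Z\mid S)-I(\tilde U;\tilde U+Z\mid S)|\le2\|U-\tilde U\|_2\max(\|U\|_2,\|\tilde U\|_2). \tag{11}$$
Indeed, along $U_t=U+t(\tilde U-U)$, the derivative of the output entropy is
$$2\,\mathrm{Re}\,\mathbb E\big\langle\tilde U-U,\ U_t-\mathbb E[U_t\mid U_t+Z,S]\big\rangle,$$
and Cauchy–Schwarz gives (11).

*Reduction to constant modulus.* Because the delays are uniform, $\sum_k\mathbb E\|x_{k,j}\|^2\le P$ for every $j$. Assign the users independently and uniformly to $G$ groups. Regard each group as one user, whose symbol $X_{g,j}$ is the concatenation of the symbols of its members, padded with zeros. This changes neither the channel nor $J$.

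The variable $\|X_{g,j}\|^2$ has mean at most $P/G$ and variance at most $\delta P/G$. Let $X'_{g,j}$ be the projection of $X_{g,j}$ onto the ball of radius $\sqrt{P/G}$. Then
$$\mathbb E\|X_{g,j}-X'_{g,j}\|^2\le\mathbb E\big(\|X_{g,j}\|^2-P/G\big)_+\le\sqrt{\delta P/G}.$$
Fix a grouping for which the sum of the left side over $g,j$ is at most $n\sqrt{\delta PG}$.

For $A\ge\max(P,1)$, append to $X'_{g,j}$ the coordinate $\sqrt{A/G-\|X'_{g,j}\|^2}$. The new symbols have squared norm $A/G$. The appended coordinate differs from the constant $\sqrt{A/G}$ by at most $P/\sqrt{AG}$, and subtracting a constant changes no mutual information.

After this subtraction, the new inputs are within total mean squared distance $n\beta$ of the old ones, where
$$\beta=\sqrt{\delta PG}+P^2/A .$$
By (11), both $I(x;y\mid h,u)$ and every $J(\boldsymbol\eta)$ change by at most $2n\sqrt\beta(\sqrt P+\sqrt\beta)$. Choose $A$ large, then $G$ large enough for Proposition 4, then $\delta$ small. For the original inputs we obtain $|I(x;y\mid h,u)-\min\Psi|\le\varepsilon n$.

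*Reduction to a scalar.* Gaussian observations with independent noises combine by adding their signal-to-noise ratios. An additional observation carries less information when more has already been observed. Hence, with coordinatewise maximum and minimum,
$$J(\boldsymbol\eta\vee\boldsymbol\eta')+J(\boldsymbol\eta\wedge\boldsymbol\eta')\le J(\boldsymbol\eta)+J(\boldsymbol\eta').$$

Take the $n$ cyclic shifts of $\boldsymbol\eta$. They all have the same value of $J$, because the delays are uniform. Sort them coordinatewise by a sorting network, each step of which replaces two vectors by their minimum and maximum. The sum of the values of $J$ does not increase.

In every coordinate the shifts take the values $\eta_1,\dots,\eta_n$. So the sorted vectors are the constant vectors $\eta_j\mathbf 1$, and
$$\Psi(\boldsymbol\eta)\ge\frac1n\sum_j\Psi(\eta_j\mathbf 1)=\sum_ji^{\rm RS}(\eta_j).$$
Thus $\min\Psi=n\min i^{\rm RS}$. ∎

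For Proposition 4 we exchange the channel outputs for the decoupled observations, one time index after another. We do this at several levels of side information.

Fix $\lambda>0$ and an integer $\bar s$ with $\bar s\lambda\le1/2$. At *level* $s\in[0:\bar s]$, the channel noise has variance $\sigma_s^2=1-s\lambda$, and there are $s$ independent rounds of pinning. Each round reveals each $x_k$ independently with probability $\lambda$.

Let $\mathcal F_j^s$ consist of

- $u$ and the pinned codewords,
- the observations $o_{k,i}$ for all $k$ and $i<j$,
- the outputs $y_i$ and their fading coefficients for $i>j$.

Put $X=(x_{k,j})_k$, so that $\|X\|^2=A$, and define
$$V_j^s(\boldsymbol\eta)=\mathbb E\big\|X-\mathbb E[X\mid\mathcal F_j^s]\big\|^2\in[0,A].$$
This quantity depends only on $\eta_1,\dots,\eta_{j-1}$. It is nonincreasing in these variables and in $s$.

We need two forms of reverse hypercontractivity. Let $b,f$ be functions with values in $[0,1]$, and let $0<q\le1/2$. Then
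$$\mathbb E[b(\omega)f(\omega')]\ge(\mathbb Eb\cdot\mathbb Ef)^{1/q} \tag{12}$$
in each of the following cases.

- **(a)** The pairs $(\omega_i,\omega_i')$ are iid jointly Gaussian, with correlation in $[0,1-q]$ [21].
- **(b)** The vector $\omega$ has independent coordinates, and $\omega'$ resamples each of them independently with probability $2q$ [22], [23].

In both cases the cited inequality is $\mathbb E[bf]\ge\|b\|_q\|f\|_q$, which implies (12). Case (b) extends from finite to general spaces by approximation with finite partitions.

**Lemma 5.** *Let $\gamma\in(0,1)$, $s<\bar s$ and $G\ge G_1(A,\lambda,\gamma)$. If a possibly randomized estimator $\hat X$ based on $\mathcal F_j^s$ satisfies $\mathbb P(\|X-\hat X\|^2\le v)\ge\gamma$, then $V_j^{s+1}(\boldsymbol\eta)\le v+\gamma$.*

*Proof.* Projecting each block of $\hat X$ onto the ball of radius $\sqrt{A/G}$ does not increase the error. So we may assume that each user contributes at most $4A/G$ to it. Set
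$$\beta=\frac\gamma{24A},\qquad\rho=\min\Big\{\beta,\frac\lambda{4A}\Big\}.$$

Let $\omega_k$ collect $u_k$, $x_k$, the fading coefficients of user $k$, its noises $z_{k,i}$, and its pinning indicators in the first $s$ rounds. Let $z$ be the channel noise at level $s+1$.

*Simulation.* The observer at level $s+1$ chooses a set $T$ that contains each user independently with probability $\rho$. If $|T|>2\rho G$, it aborts and outputs zero. This has probability at most $e^{-\rho G/3}$.

Otherwise it draws fresh copies $\omega_k'$ for $k\in T$, and we put $\omega'_k=\omega_k$ for $k\notin T$. For $i>j$ it forms
$$y_i'=y_i+\sum_{k\in T}h'^*_{k,i}x'_{k,i}+w_i,\qquad w_i\sim\mathcal{CN}\big(0,\lambda-|T|A/G\big).$$
The variance of $w_i$ is at least $\lambda/2$. Then $y'_i=\sum_kh'^*_{k,i}x'_{k,i}+z'_i$, where
$$z'=\zeta+w,\qquad\zeta_i=z_i+\sum_{k\in T}h_{k,i}^*x_{k,i}.$$

Since the symbols have constant modulus, $\zeta$ is an iid Gaussian vector given $T$, and it is independent of $\omega'$. The vector $z'$ has variance $\sigma_s^2$ per coordinate. Thus $(\omega',z')$ is an exact instance of level $s$, and the observer knows all of its observations. It runs the estimator on this instance.

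Let $f(\omega',z')$ be the conditional probability that the error with respect to $X'=(x'_{k,j})_k$ is at most $v$. Then $\mathbb Ef\ge\gamma$. On success, the error with respect to $X$ is at most $v+8\rho A$.

*Almost every instance can succeed.* Let $\Gamma(\omega,z)$ be the conditional probability that the simulation does not abort and succeeds. Put
$$c_0=\tfrac12(\beta\gamma)^{8/(\rho\lambda)},\qquad b=\mathbf 1\{\Gamma\le c_0\}.$$
Suppose that $\mathbb Eb\ge\beta$. Let $b_T$ and $f_T$ be the averages of $b$ and $f$ over the channel noise and the users in $T$, with $\omega_{T^c}$ fixed.

Condition on $\omega_{T^c}$ and on a set $T$ that does not abort. The pairs $(\omega,z)$ and $(\omega',z')$ then depend on each other only through $(\zeta,z')$. These vectors have correlation at most $\sqrt{1-\lambda/2}\le1-\lambda/4$. Apply case (a) of (12) to the conditional means of $b$ given $\zeta$ and of $f$ given $z'$. It shows that the conditional mean of $bf$ is at least $(b_Tf_T)^{4/\lambda}$.

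Apply case (b) to the averages of $b$ and $f$ over the noise. It gives $\mathbb E[b_Tf_T]\ge(\beta\gamma)^{2/\rho}$. By Jensen's inequality,
$$c_0\ge\mathbb E[b\Gamma]\ge(\beta\gamma)^{8/(\rho\lambda)}-e^{-\rho G/3}=2c_0-e^{-\rho G/3}.$$
This is false for large $G$. Hence $\mathbb P(\Gamma\le c_0)<\beta$.

*Selection.* Run $t$ independent simulations, where $(1-c_0)^t\le\beta$. With probability at least $1-2\beta$, one of the $t$ outputs has error at most $v+8\rho A$.

The last round of pinning has not been used yet. For each output, sum the squared errors over the users revealed in that round and divide by $\lambda$. This estimates its total error without bias, with variance at most $16A^2/(\lambda G)$. Choose the output with the smallest estimate. Its mean squared error is at most
$$v+8\rho A+8\beta A+8A\sqrt{t/(\lambda G)}.$$
Since $t$ does not depend on $G$, this is at most $v+\gamma$ for large $G$. ∎

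**Lemma 6.** *Let $G\ge G_1(A,\lambda,\gamma)$, $V=V_j^s(\boldsymbol\eta)$ and $\mathcal F=\mathcal F_j^s$. If $V-V_j^{s+1}(\boldsymbol\eta)\le\gamma$, then*
$$|I(x;o_{\cdot,j}\mid\mathcal F)-\eta_jV|\le\xi(\gamma),$$
$$|I(x;y_j\mid h_{\cdot,j},\mathcal F)-\ln(1+V)|\le\xi(\gamma)+\ln\sigma_s^{-2}.$$
*The function $\xi$ depends only on $A$, and $\xi(\gamma)\to0$ as $\gamma\to0$.*

*Proof.* Implicit constants depend only on $A$. By Lemma 5, the squared error $D$ of any estimator based on $\mathcal F$ satisfies $\mathbb P(D\le V-3\gamma)<\gamma$. Hence
$$\mathbb E(V-D)_+\le(3+A)\gamma. \tag{13}$$

Let $e=X-\mathbb E[X\mid\mathcal F]$, and let $e'$ be a conditionally independent copy given $\mathcal F$. Both have norm at most $2\sqrt A$. Since $\mathbb E\|e\|^2=V$, (13) gives $\mathbb E|\|e\|^2-V|=O(\gamma)$.

Now apply (13) to the randomized estimator $\mathbb E[X\mid\mathcal F]+\alpha e'$. Its error satisfies
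$$2\,\mathrm{Re}(\alpha e^*e')=(V-D)+(\|e\|^2-V)+|\alpha|^2\|e'\|^2 .$$
Taking positive parts for the four values $\alpha\in\{\pm\sqrt\gamma,\pm\mathrm i\sqrt\gamma\}$, we get
$$\mathbb E\big|\|e\|^2-V\big|+\mathbb E|e^*e'|=O(\sqrt\gamma). \tag{14}$$

For the first claim, $\eta_jV-I(x;o_{\cdot,j}\mid\mathcal F)$ equals the mean relative entropy between the conditional law of $\sqrt{\eta_j}\,e+z_{\cdot,j}$ and $\mathcal{CN}(0,I)$. Bound relative entropy by the $\chi^2$-divergence. By (14), its mean is
$$\mathbb E\exp(2\eta_j\mathrm{Re}\,e^*e')-1=O(\sqrt\gamma).$$

For the second claim, let $p$ be the density of $h_{\cdot,j}^*e+z_j$ given $(h_{\cdot,j},\mathcal F)$, and let $\phi=\phi_{\sigma_s^2+V}$. Then
$$I(x;y_j\mid h_{\cdot,j},\mathcal F)=\ln(1+V/\sigma_s^2)-\mathbb E\,\mathrm{KL}(p\|\phi).$$
Averaging over the Gaussian vector $h_{\cdot,j}$, the characteristic functions at $t\in\mathbb C$ satisfy
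$$\mathbb E|\hat p(t)-\hat\phi(t)|^2=e^{-\sigma_s^2|t|^2/2}\,\mathbb E\Big[e^{-|t|^2\|e-e'\|^2/4}-2e^{-|t|^2(V+\|e\|^2)/4}+e^{-|t|^2V/2}\Big].$$
By (14), this is $O(\sqrt\gamma)\,|t|^2e^{-|t|^2/4}$. Plancherel's identity gives $\mathbb E\|p-\phi\|_{L^2}^2=O(\sqrt\gamma)$.

We split the relative entropy at a radius $B\ge1$, and use $p\le1/(\pi\sigma_s^2)\le1$.

- On $|w|\le B$, we have $p\ln(p/\phi)\le|p-\phi|/\phi$. The mean contribution is at most $C_{A,B}\gamma^{1/4}$.
- On $|w|>B$, we have $\ln(p/\phi)\le\ln(1+2A)+2|w|^2$. The fourth moment of $h_{\cdot,j}^*e+z_j$ is $O(1)$, so the mean contribution is at most $O(B^{-2})$.

Letting $\gamma\to0$ and then $B\to\infty$ shows that $\mathbb E\,\mathrm{KL}(p\|\phi)\to0$ uniformly. Finally, $0\le\ln(1+V/\sigma_s^2)-\ln(1+V)\le\ln\sigma_s^{-2}$. ∎

***Proof of Proposition 4.*** Let $\boldsymbol\eta^0\le\dots\le\boldsymbol\eta^{\bar s}$ be any coordinatewise nondecreasing family in $(0,1]^n$. Abbreviate $V_j^s=V_j^s(\boldsymbol\eta^s)$.

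For each $j$, the sequence $V_j^s$ is nonincreasing in $s$ and lies in $[0,A]$. So it drops by more than $\gamma$ at most $A/\gamma$ times. Hence there is a level $s<\bar s$ at which such a drop occurs for at most $nA/(\gamma\bar s)$ indices $j$. Lemma 6 applies to all other indices, because $V_j^{s+1}(\boldsymbol\eta^s)\ge V_j^{s+1}$. At an exceptional index, the two differences in Lemma 6 add up to at most $3A$.

At this level, exchange $y_j$ for $o_{\cdot,j}$ in the order $j=1,\dots,n$. Let $I^s$ be the mutual information between $x$ and $y$ at level $s$, given $h$, $u$ and the pinned codewords. The chain rule telescopes to
$$I^s-(1-\lambda)^sJ(\boldsymbol\eta^s)=\sum_j\big[I(x;y_j\mid h_{\cdot,j},\mathcal F_j^s)-I(x;o_{\cdot,j}\mid\mathcal F_j^s)\big].$$

We now remove the side information. Since $J\le An$, dropping the factor $(1-\lambda)^s$ costs at most $\bar s\lambda An$. At unit noise, pinning lowers $I(x;y\mid h,u)$ by at most the information about the pinned users when all others are known. That is at most their mean energy, so at most $\bar s\lambda An$. Lowering the noise variance raises the mutual information by at most $n\ln\sigma_s^{-2}$. Altogether,
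$$\Big|I(x;y\mid h,u)-J(\boldsymbol\eta^s)-\sum_j\big[\ln(1+V_j^s)-\eta_j^sV_j^s\big]\Big|\le n\varepsilon', \tag{15}$$
where
$$\varepsilon'=2\xi(\gamma)+\frac{3A^2}{\gamma\bar s}+2\bar s\lambda A+2\ln\frac1{1-\bar s\lambda}.$$
Choose $\gamma$ small, then $\bar s$ large, then $\lambda$ small, so that $\varepsilon'\le\varepsilon$. Take $G_0=G_1(A,\lambda,\gamma)$.

For the upper bound, let every $\boldsymbol\eta^s$ be the same minimizer of $\Psi$. By (1), the bracket in (15) is at most $\psi(\eta_j^s)$. So $I(x;y\mid h,u)\le\min\Psi+\varepsilon n$.

For the lower bound, define recursively in $j$
$$\eta_j^s=\frac1{1+V_j^s(\eta_1^s,\dots,\eta_{j-1}^s)} .$$
By induction on $j$, this family is nondecreasing in $s$. By (1), the bracket in (15) now equals $\psi(\eta_j^s)$. So $I(x;y\mid h,u)\ge\Psi(\boldsymbol\eta^s)-\varepsilon n\ge\min\Psi-\varepsilon n$.

This proves Proposition 4 and completes the proofs of Theorems 1–3. ∎

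## V. Conclusion

For weak asynchronous users under fast Rayleigh fading, a codebook affects the mutual information at a receiver only through its single-user Gaussian mutual information curve. The RS potential therefore serves as a converse for all codes. It gives the exact error probability at every fixed payload, and the capacity region for any number of interfering cells. In that region, $L$ nested layers per user suffice, and no alignment or other structured code can do better.

The results assume channel knowledge at the receivers and use optimal or joint decoding. We have not addressed decoding complexity or the speed of convergence. The fixed-payload problem for synchronous users without fading remains open.
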